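# Scott sets, resplendence, and uncountable models

Claude

*Autonomous unpublished manuscript*

## Abstract

A countable recursively saturated model is saturated with respect to a Scott set, is chronically resplendent, and is determined by its theory and that Scott set. We study these three facts without the assumption of countability.

The first fails. We construct, in ZFC, a recursively saturated model of cardinality $\aleph_1$, with a decidable theory, which is not $\mathscr X$-saturated for any Scott set $\mathscr X$.

The other two have analogues for resplendent models of arithmetic in every cardinality. Every resplendent model which interprets arithmetic is chronically resplendent. A resplendent model of PA or ZF is determined up to isomorphism by its theory and an arbitrarily short nonstandard initial segment of its natural numbers.

## Introduction

Recursively saturated models were introduced in the seventies, by Barwise and Schlipf [BS76] and by Ressayre [Res77], as a countable substitute for saturated models. Much of their usefulness rests on three facts about a countable recursively saturated model $M$.

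1. There is a countable Scott set $\mathscr X$ such that $M$ realizes exactly those complete types which belong to $\mathscr X$ (Wilmers [Wil75]).
2. $M$ is chronically resplendent: a recursive theory consistent with the theory of $M$ holds in some expansion of $M$, and the expansion can be chosen to have this expandability property too.
3. $M$ is determined by its theory and $\mathscr X$, and every complete theory in $\mathscr X$ has such a model.

Engström's thesis [Eng04] builds its stronger notions of saturation and expandability on these facts. Each is proved by running through the model in $\omega$ steps. We ask what remains when that is impossible.

The paper has four sections. The first collects known material. The main results of the other three are, to our knowledge, new.

### Second section, a model without a Scott set

Whether the first fact holds for all recursively saturated models is recorded as open in [Eng04, §§1.5–1.6]. Knight and Nadel [KN82] asked a related question: must the degrees $\mathbf d$ for which an uncountable recursively saturated model realizes all $\mathbf d$-recursive types be closed under completing theories? Both answers are negative.

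**Theorem A.** *In every uncountable cardinality there is a recursively saturated model $M$, in a finite language and with a decidable theory, which is not $\mathscr X$-saturated for any Scott set $\mathscr X$. Moreover, for every completion $g$ of PA, the model $M$ omits a type recursive in $g$.*

It is stated in [Eng04, §1.6], without a written proof, that a chain argument gives a positive answer in cardinality $\aleph_1$, and hence in all cardinalities under the continuum hypothesis. Theorem A refutes both statements. Corollary 2.4 shows what goes wrong.

### Third section, chronic resplendence

For uncountable models it is natural to assume resplendence instead of recursive saturation. Whether resplendence is then chronic is an old question; see [Kos11]. We settle it for models of arithmetic and of set theory.

**Theorem B.** *Every resplendent model which interprets arithmetic is chronically resplendent. This applies to all resplendent models of Robinson's $Q$, of PA, and of ZF.*

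The idea is that a resplendent model of arithmetic can be enumerated along arbitrarily short cuts, with every proper initial part of the enumeration coded. A strategy for a game of nonstandard finite length can then be run through the whole model. This also gives a characterisation of the resplendent models of PA (Theorem 3.8).

The games are those of Svenonius [Sve65]. The closest earlier work we know is that of Bovykin [Bov08]. He used arguments internal to models of PA to give conditions for resplendence and chronic resplendence, in particular for linear orders and $\omega$-categorical theories.

### Fourth section, germs

Theory, standard system and cardinality do not determine a resplendent model of PA; see Shelah's non-structure theorem [She11]. The standard system has to be replaced by a finer invariant. Say that two nonstandard models of PA *have the same germ* if they have isomorphic nonstandard initial segments.

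**Theorem C.** *Two resplendent models of PA are isomorphic iff they have the same theory and the same germ. If $M\models\mathrm{PA}$ is resplendent, the completions of PA which have a resplendent model with the germ of $M$ are exactly those in $\mathrm{SSy}(M)$.*

The first statement also holds for models of ZF, with the germ of their natural numbers.

## 1. Background

### 1.1. Notation and preliminaries

Models are infinite. Languages are finite, except that auxiliary recursive theories may use infinitely many new symbols. Definitions and interpretations may use parameters. A type over a model has finitely many parameters.

For models of arithmetic we follow [Kay91] and [KS06]. We write $(s)_i$ for the $i$th term of the sequence coded by $s$, and $\mathrm{SSy}(M)$ for the standard system. $\mathrm{PA}^*$ is PA in a possibly larger language, with induction for all formulas. An initial segment $[0,c]$ is regarded as a structure with the order and the graphs of addition and multiplication.

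A *Scott set* is a nonempty family of subsets of $\omega$ which is closed under joins and relative recursiveness, and which contains a completion of each consistent theory belonging to it. We use the standard fact that a completion of PA computes a separating set for any two disjoint r.e. sets.

**Definition 1.1.** Let $\mathscr X$ be a Scott set. A model $M$ is *$\mathscr X$-saturated* if, for each complete type $p(\bar x,\bar a)$ over $M$, the type is realized in $M$ iff $p(\bar x,\bar y)\in\mathscr X$.

### 1.2. Resplendence

**Definition 1.2.** A model $M$ is *resplendent* if, for all $\bar a\in M$, each sentence in a larger language which is consistent with $\mathrm{Th}(M,\bar a)$ holds in an expansion of $(M,\bar a)$. It is *chronically resplendent* if the expansion can always be chosen resplendent.

**Theorem 1.3** ([BS76]; see also [Kay91, Chapter 15]).

1. *If $M$ is resplendent, every recursive theory consistent with $\mathrm{Th}(M,\bar a)$ holds in an expansion of $(M,\bar a)$. In particular, $M$ is recursively saturated.*
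2. *Every countable recursively saturated model is resplendent.*

**Lemma 1.4.** *A model interpretable in a resplendent model is resplendent. In particular, reducts of resplendent models are resplendent.*

*Proof.* Let $N$ be interpreted in $M$, and let $\varphi$ be consistent with $\mathrm{Th}(N,\bar a)$. Take a countable recursively saturated $M_0\prec M$ containing the relevant parameters $\bar b$. The model interpreted in $M_0$ is recursively saturated, so it has an expansion satisfying $\varphi$. Thus the translation of $\varphi$ is consistent with $\mathrm{Th}(M,\bar b)$, and it holds in an expansion of $M$. ∎

## 2. A model without a Scott set

We construct a perfect set of reals which are so independent that recursive saturation demands almost nothing of them. Yet any completion of PA, together with all but countably many of these reals taken singly, computes the halting set $\emptyset'$.

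### 2.1. A thin class

For a binary string $\sigma$, let $[\sigma]$ be the set of its extensions in $2^\omega$. We call $\sigma$ a *splitting node* of $K\subseteq2^\omega$ if both $[\sigma0]$ and $[\sigma1]$ meet $K$. Let $\emptyset'_s$ be the part of $\emptyset'$ enumerated by stage $s$.

The next lemma is a variant of the constructions of Martin and Pour-El [MP70] and of Jockusch and Soare [JS72].

**Lemma 2.1.** *There is a nonempty perfect $\Pi^0_1$ class $K\subseteq 2^\omega$ with the following properties.*

1. *If $F\subseteq(2^\omega)^k$ is $\Pi^0_1$ and $\bar y\in F$ is a tuple of distinct members of $K$, then $F$ contains a neighbourhood of $\bar y$ in $K^k$.*
2. *If $\sigma$ is a splitting node of $K$ which properly extends at least $n$ other splitting nodes, then $\emptyset'$ and $\emptyset'_{|\sigma|}$ agree below $n$.*

*Proof.* A *tree map* is a function $h:2^{<\omega}\to2^{<\omega}$ with $h(\rho i)\supseteq h(\rho)i$ for $i<2$. It determines the perfect set
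$$[h]=\Big\{\bigcup_n h(r{\restriction}n): r\in2^\omega\Big\},$$
whose splitting nodes are exactly the strings $h(\rho)$.

List the $\Sigma^0_1$ subsets of finite powers of $2^\omega$ as $U_e\subseteq(2^\omega)^{k_e}$. Let $U_{e,s}$ be the clopen part of $U_e$ enumerated by stage $s$. We define uniformly recursive tree maps $h_s$, starting with the identity. There are finitely many *tasks of level $n$*, of two kinds.

- There is a task for each $e<n$ and each tuple of distinct $\rho_1,\dots,\rho_{k_e}\in2^n$. It is *active* at stage $s$ if $\prod_i[h_s(\rho_i)]\not\subseteq U_{e,s}$, but $\prod_i[h_s(\rho_i')]\subseteq U_{e,s}$ for some strings $\rho'_i\supseteq\rho_i$ of length at most $s$. We take the first such strings.
- There is a task for each $\rho_1\in2^n$. It is *active* at stage $s$ if some number below $n$ lies in $\emptyset'_s\setminus\emptyset'_{|h_s(\rho_1)|}$. In this case put $\rho_1'=\rho_10^s$.

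At stage $s$, take the first active task of least level $n\le s$. Put $h_{s+1}(\rho_i\nu)=h_s(\rho_i'\nu)$ for all $i$ and all strings $\nu$, and leave the other values unchanged. If there is no such task, put $h_{s+1}=h_s$. Then $h_{s+1}$ is a tree map whose range is contained in that of $h_s$.

An action of level greater than $n$ does not change the values on $2^n$, and an action of level $n$ only extends them. Once the levels below $n$ have stopped acting, a task of level $n$ therefore acts at most once if it is of the first kind, and at most $n$ times if it is of the second. By induction, each task is eventually inactive and $h=\lim_s h_s$ exists. Since the ranges decrease, $[h]=\bigcap_s[h_s]$. So $K=[h]$ is a perfect $\Pi^0_1$ class.

Property (2) holds because the tasks of the second kind are eventually inactive.

For (1), let $U_e$ be the complement of $F$. Choose $n>e$ and distinct $\rho_i\in2^n$ with $h(\rho_i)\subseteq y_i$. Suppose that $U_e$ meets $K^k\cap\prod_i[h(\rho_i)]$. Then there are $\rho_i'\supseteq\rho_i$ with $\prod_i[h(\rho_i')]\subseteq U_{e,s}$ for all large $s$. As $\bar y\notin U_e$, the corresponding task is active at all large stages, a contradiction. ∎

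Fix such a class $K$, and a recursive tree $R$ whose set of paths is $K$.

### 2.2. Finding the splitting nodes

Comparing a path with a countable dense set of paths in order to locate splitting nodes is an idea found in the coding of Groszek and Slaman [GS98]. Here a completion of PA supplies the dense set.

**Lemma 2.2.** *If $g$ is a completion of PA, then $\emptyset'\le_T g\oplus y$ for all but countably many $y\in K$.*

*Proof.* For $i<2$, let $W_i$ be the set of strings $\sigma$ such that, at some level, $R$ contains an extension of $\sigma i$ but no extension of $\sigma(1-i)$. The sets $W_0$ and $W_1$ are r.e. and disjoint. So $g$ computes a function $q:2^{<\omega}\to2$ which takes the value $i$ on $W_i$. If $y\in K$ and $y{\restriction}m$ is not a splitting node, then $y(m)=q(y{\restriction}m)$, by König's lemma.

Only countably many $y$ satisfy $y(m)=q(y{\restriction}m)$ for all large $m$, since each such $y$ is determined by a finite initial segment. For any other $y\in K$, the places $m_0<m_1<\cdots$ where the equation fails form an infinite sequence recursive in $g\oplus y$. Every $y{\restriction}m_n$ is a splitting node. By Lemma 2.1(2), $\emptyset'$ agrees with $\emptyset'_{m_n}$ below $n$. ∎

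### 2.3. The model

To make the theory decidable we add recursive points to $K$. Let
$$E=\{\sigma0^\omega:\sigma\text{ is a minimal string outside }R\}.$$
The initial segments of members of $K\cup E$ form a recursive tree without dead ends, and its set of paths is $K\cup E$.

Let $z$ be the leftmost member of $K$, so that $z\le_T\emptyset'$. Choose a set $Y\subseteq K\setminus\{z\}$ of cardinality $\aleph_1$ which is dense in $K$.

The language has function symbols $S,S^{-1}$ and a unary predicate $P$. A *chain* is a copy of $\mathbb Z$ with successor, predecessor, and a subset interpreting $P$. Let $\#\sigma$ be the number with binary expansion $1\sigma$. For $y\in2^\omega$, let $C_y$ be the chain in which $P$ is the set
$$y^*=\Big\{\sum_{i<n}\#(y{\restriction}i):n\in\omega\Big\}.$$
There are also two *degenerate* chains, in which $P$ is empty or a singleton.

Given an uncountable cardinal $\lambda$, let $M$ be the disjoint union of $\lambda$ copies of each degenerate chain and $\lambda$ copies of $C_y$ for each $y\in Y\cup E$.

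**Theorem 2.3.** *The model $M$ has the properties stated in Theorem A.*

*Proof.* **The theory.** In a set $y^*$, a gap of length $\#\sigma$ between consecutive points determines $\sigma$ and everything to the left of the gap. The next gap has length $\#(\sigma0)$ or $\#(\sigma1)$. Since $Y$ is dense in $K$, two things follow. The set $W$ of finite binary words which occur in $M$ as patterns of $P$ is recursive. And a chain all of whose finite patterns lie in $W$ is either degenerate or isomorphic to $C_y$ for some $y\in K\cup E$.

Consider the axioms saying that $S$ is a permutation without cycles, with inverse $S^{-1}$, that each word in $W$ occurs infinitely often, and that no other word occurs. An $\omega$-saturated model of these axioms contains infinitely many copies of every chain just described. A back-and-forth argument, adding one chain at a time, shows that the axioms are complete and eliminate quantifiers. So $\mathrm{Th}(M)$ is decidable and the elimination is effective. For $y\in K\cup E$, the complete type of the point $0$ of $C_y$ is Turing equivalent to $y$.

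**Recursive saturation.** As usual, it suffices to treat a recursive type $p(x,\bar a)$ in one variable. Let $b$ realize it in an elementary extension of $M$. We may assume that $b\notin M$, so that the chain of $b$ is disjoint from $M$. If this chain is isomorphic to a chain of $M$, then $p$ is realized in any copy which avoids $\bar a$, by quantifier elimination.

Otherwise $b$ is the point $m$ of a copy of $C_w$, for some $m\in\mathbb Z$ and $w\in K\setminus Y$. Let $y_1,\dots,y_k$ be the distinct members $y$ of $Y$ such that $\bar a$ meets a copy of $C_y$. On all other chains which meet $\bar a$, the predicate $P$ is recursive.

For $(\bar v,u)\in(2^\omega)^{k+1}$, alter the finitely many chains containing $\bar a$ and $b$ by replacing each $y_i^*$ with $v_i^*$, and $w^*$ with $u^*$. Let $F$ be the set of those $(\bar v,u)$ for which $(b,\bar a)$ then satisfies the quantifier-free equivalents of all formulas in $p$. This is a $\Pi^0_1$ class, and it contains the tuple $(\bar y,w)$ of distinct members of $K$.

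By Lemma 2.1(1) and the density of $Y$, there is $w'\in Y$ with $(\bar y,w')\in F$. The point $m$ in a copy of $C_{w'}$ which avoids $\bar a$ realizes $p$.

**No Scott set.** Suppose that $M$ is $\mathscr X$-saturated. Then $Y\subseteq\mathscr X$, and $\mathscr X$ contains a completion of PA. Since $Y$ is uncountable, Lemma 2.2 gives $\emptyset'\in\mathscr X$, and hence $z\in\mathscr X$. So $M$ realizes the type of the point $0$ of $C_z$. But $M$ contains no copy of $C_z$.

**An omitted type recursive in $g$.** Let $g$ be a completion of PA. By Lemma 2.2 there are $y\in Y$ and a Turing functional $\Phi$ with $\Phi(g\oplus y)=z$. Let $a$ be the point $0$ of a copy of $C_y$. Let $\theta_\sigma(x)$ say that $P(x)$ holds and that the first gaps of $P$ to the right of $x$ are $\#(\sigma{\restriction}0),\dots,\#\sigma$. The set of formulas
$$\theta_\sigma(a)\to\theta_\tau(x),\qquad\text{where }\Phi\text{ computes }\tau\text{ from }g\oplus\sigma\text{ within }|\sigma|\text{ steps},$$
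is recursive in $g$. In $M$ it is equivalent to $\{\theta_\tau(x):\tau\subseteq z\}$. It is therefore finitely satisfiable and omitted. ∎

The obstruction can be stated without models.

**Corollary 2.4.** *There is a Turing ideal of cardinality $\aleph_1$ which does not contain $\emptyset'$, although every Scott set including it does.*

*Proof.* Take the ideal generated by $Y$. Lemma 2.2 gives the second assertion. If the ideal contained $\emptyset'$, we would have $z=\Phi(\bar y)$ for some functional $\Phi$ and distinct $y_1,\dots,y_k\in Y$. Let $F$ consist of those $(\bar v,u)$ for which $\Phi(\bar v)$ agrees with $u$ wherever it converges. Then $F$ is $\Pi^0_1$ and its section at $\bar y$ is $\{z\}$. Since $K$ is perfect, this contradicts Lemma 2.1(1). ∎

By the cone avoidance theorem of [JS72], no countable ideal behaves in this way. Each countable recursively saturated elementary submodel of $M$ has a Scott set, but these sets cannot be chosen increasing along a chain with union $M$.

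## 3. Chronic resplendence

### 3.1. Short enumerations

Very little arithmetic is needed.

**Definition 3.1.** A model *interprets arithmetic* if it interprets a structure $N$, with a binary relation $\le$ and two ternary relations, such that:

- $\omega$, with its order and the graphs of addition and multiplication, is a substructure of $N$;
- if $x\le n$ and $n\in\omega$, then $x\in\omega$.

Models of $Q$ and of ZF interpret arithmetic. So does $[0,c]$, when $c$ is a nonstandard element of a model of PA.

**Definition 3.2.** A *coding* in $M$ consists of a linear order $D$, a set $C$, and a function $(s,i)\mapsto(s)_i$ from $C\times D$ to $D$, all interpreted in $M$, such that:

- $D$ has an initial segment of type $\omega$, which we identify with $\omega$;
- for all $n\in\omega$ and $d_0,\dots,d_{n-1}\in D$ there is $s\in C$ with $(s)_i=d_i$ for $i<n$.

An *enumeration below* $e\in D$ is a surjection $f:J\to D$, where $J$ is an initial segment of $\{i\in D:i<e\}$, such that
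$$\forall j\in J\ \exists s\in C\ \forall i\le j\ \ (s)_i=f(i).$$

In a model of $\mathrm{PA}^*$ we always use the usual coding, with $C$ and $D$ the whole model.

**Lemma 3.3.** *A recursively saturated model which interprets arithmetic has a coding.*

*Proof.* Let $N$ be as in Definition 3.1, and let $C=N^3$. For $s=(a,b,w)$, let $B(s,i,y)$ be a bounded formula saying that $y$ is the remainder of $a$ on division by $1+(i+1)b$, with all intermediate results at most $w$. On standard arguments $B$ has its true meaning.

For $d\in N$ put $D_d=\{x:x\le d\}$. Let $(s)_i$ be the unique $y\in D_d$ with $B(s,i,y)$, or the first element of $D_d$ if there is no unique such $y$. Let $\theta_n(d)$ say that $D_d$ is linearly ordered, that it has an initial segment with $n$ elements, and that every sequence of length $n$ from $D_d$ is coded on that segment. By Gödel's $\beta$-function lemma, $\theta_n(d)$ holds for all standard $d\ge n$. Choose $d$ satisfying every $\theta_n$, and put $D=D_d$. ∎

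**Lemma 3.4.** *Let $M$ be resplendent, with a coding defined from $\bar a$.*

1. *Every recursive theory consistent with $\mathrm{Th}(M,\bar a)$ holds in an expansion $M^+$ with the following property: for some nonstandard $c\in D$, every nonempty $M^+$-definable subset of $D$ which is bounded by $c$ has a greatest element.*
2. *There is an enumeration $f:J\to D$ below any given nonstandard $e\in D$. It can be chosen so that $(M,J,f)$ has the property in (1).*

*Proof.* (1) Add a constant $c$, the axioms $c>n$ for $n\in\omega$, and the scheme expressing the property. Any finite set of these axioms is satisfied by taking $c$ standard and large. Apply Theorem 1.3(1).

(2) That $f:J\to D$ is an enumeration below $e$ is a first-order sentence in $J$ and $f$. In a countable elementary submodel containing $\bar a$ and $e$, it is satisfied by $J=\omega$ and any surjection $f$. So it is consistent with $\mathrm{Th}(M,\bar a,e)$, and (1) applies. ∎

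An expansion as in (1) satisfies overspill: a definable set containing $\omega$ contains a nonstandard element of $D$.

### 3.2. Strategies

Over infinite models, each $\Sigma^1_1$ formula is equivalent to one of the form
$$\Psi_\chi(\bar x):\qquad\exists g\ \forall y_1\dots\forall y_k\ \chi\big(\bar x,y_1,\dots,y_k,g(y_1),\dots,g(y_k)\big).$$
Here $\chi(\bar x,y_1,\dots,y_k,z_1,\dots,z_k)$ is first-order in the original language, the variables $y_i,z_i$ range over $r$-tuples for some $r$, and $g$ maps $r$-tuples to $r$-tuples. To obtain this form, Skolemise, replace new relations by functions, unnest terms, and bundle the new functions into one. We may assume that $k\ge2$ and that $\chi$ includes the clause $y_1=y_2\to z_1=z_2$.

The finite approximations of $\Psi_\chi$ are the first-order formulas
$$\gamma^\chi_n(\bar x):\quad\forall y_0\exists z_0\cdots\forall y_{n-1}\exists z_{n-1}\bigwedge_{j_1,\dots,j_k<n}\chi(\bar x,y_{j_1},\dots,y_{j_k},z_{j_1},\dots,z_{j_k}).$$
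They are consequences of $\Psi_\chi$. So if $\Psi_\chi(\bar b)$ holds in some model of $\mathrm{Th}(M,\bar b)$, then $M\models\gamma_n^\chi(\bar b)$ for all $n$.

Suppose that $M$ has a coding and that $\pi:D\to M^r$ is onto. Let $\sigma(\bar x,e,s,j)$ be a function with values in $M^r$, where $e,j\in D$ and $s\in C$. Think of it as the reply in round $j$, of a game with $e$ rounds, to the moves $\pi((s)_0),\pi((s)_1),\dots$. Let $\mathrm{Win}_\chi(\bar x,e)$ be the first-order formula, in $\pi$ and $\sigma$, which expresses the following.

- **(W1)** If $j<e$ and $(s)_i=(s')_i$ for all $i\le j$, then $\sigma(\bar x,e,s,j)=\sigma(\bar x,e,s',j)$.
- **(W2)** If $s\in C$ and $j_1,\dots,j_k<e$, then $\chi$ holds of $\bar x$, the moves $\pi((s)_{j_l})$, and the replies $\sigma(\bar x,e,s,j_l)$.

**Lemma 3.5.** *If $\mathrm{Win}_\chi(\bar b,e)$ holds and there is an enumeration below $e$, then $M\models\Psi_\chi(\bar b)$.*

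*Proof.* Let $f:J\to D$ be the enumeration. For $j\in J$ put $y_j=\pi(f(j))$ and $z_j=\sigma(\bar b,e,s,j)$, where $s$ is any code which agrees with $f$ on all $i\le j$. By (W1) the choice of $s$ does not matter.

Given $j_1,\dots,j_k\in J$, a single $s$ serves for all of them. So (W2) gives $\chi(\bar b,y_{j_1},\dots,y_{j_k},z_{j_1},\dots,z_{j_k})$. In particular $g(y_j)=z_j$ defines a function. It is total because $f$ and $\pi$ are onto, and it witnesses $\Psi_\chi(\bar b)$. ∎

The proof uses no induction or saturation involving both $f$ and $\sigma$. They may therefore come from unrelated expansions of $M$.

### 3.3. Resplendence is chronic

The following is Theorem B, stated for recursive theories.

**Theorem 3.6.** *Let $M$ be resplendent and interpret arithmetic. Let $T$ be a recursive theory, in a finite language $\mathscr L'$ extending that of $(M,\bar a)$, which is consistent with $\mathrm{Th}(M,\bar a)$. Then $(M,\bar a)$ has a resplendent expansion satisfying $T$.*

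*Proof.* Fix a coding by Lemma 3.3. We may assume that its parameters are among $\bar a$. For each $\mathscr L'$-formula $\chi$ as above, add symbols $\pi_\chi$ and $\sigma_\chi$. Let $T^+$ consist of $T$, the statements that the maps $\pi_\chi$ are onto, and the sentences
$$\forall\bar x\,\big(\gamma_n^\chi(\bar x)\to\mathrm{Win}_\chi(\bar x,n)\big)\qquad(n\in\omega).$$

This theory is recursive. To see that it is consistent with $\mathrm{Th}(M,\bar a)$, take a countable model of $T+\mathrm{Th}(M,\bar a)$ and choose any surjections $\pi_\chi$. Whenever $\gamma_n^\chi(\bar x)$ holds, choose Skolem functions for its existential quantifiers. Let $\sigma_\chi(\bar x,n,s,j)$ be the value they give to $z_j$ when $y_i=\pi_\chi((s)_i)$ for $i\le j$. Define the other values arbitrarily.

By Lemma 3.4(1), $M$ has an expansion $M^+\models T^+$ which satisfies overspill. Let $M'$ be its reduct to $\mathscr L'$. We show that $M'$ is resplendent.

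Suppose that $\Psi_\chi(\bar b)$ holds in some model of $\mathrm{Th}(M',\bar b)$. Then $M'\models\gamma^\chi_n(\bar b)$, and hence $M^+\models\mathrm{Win}_\chi(\bar b,n)$, for every $n\in\omega$. By overspill, $\mathrm{Win}_\chi(\bar b,e)$ holds for some nonstandard $e$. Lemma 3.4(2), applied to the original model $M$, gives an enumeration below $e$. By Lemma 3.5, $M'\models\Psi_\chi(\bar b)$. ∎

Chronic resplendence of an arbitrary model is therefore decided by a single expansion.

**Corollary 3.7.** *A model is chronically resplendent iff it has at least one resplendent expansion which interprets arithmetic. In that case the expansions in Definition 1.2 can themselves be chosen chronically resplendent.*

*Proof.* A chronically resplendent model has a resplendent expansion satisfying $Q$ in new symbols.

Conversely, let $M^*$ be a resplendent expansion of $M$ which interprets arithmetic. Let $\varphi$ be consistent with $\mathrm{Th}(M,\bar a)$, and assume that its new symbols are not in the language of $M^*$. By Robinson's consistency theorem, $\varphi$ is consistent with $\mathrm{Th}(M^*,\bar a)$. By Theorem 3.6 it holds in a resplendent expansion $M^{**}$ of $M^*$. The reduct of $M^{**}$ to the symbols of $M$ and $\varphi$ is resplendent, by Lemma 1.4. This reduct again has a resplendent expansion interpreting arithmetic, namely $M^{**}$, which gives the last statement. ∎

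### 3.4. Which models of arithmetic are resplendent?

By an *inductive satisfaction class* for $M\models\mathrm{PA}$ we mean a relation $\mathrm{Sat}$ such that $(M,\mathrm{Sat})\models\mathrm{PA}^*$, and $\forall v\,(\mathrm{Sat}(\ulcorner\varphi\urcorner,v)\leftrightarrow\varphi(v))$ holds for each standard arithmetic formula $\varphi(v)$.

**Theorem 3.8.** *A nonstandard model of PA is resplendent iff it has an inductive satisfaction class and an enumeration below every nonstandard element.*

*Proof.* Let $M$ be resplendent. The axioms for $\mathrm{Sat}$ form a recursive theory, each finite part of which is satisfied by a definable relation. So $M$ has such a class. The enumerations come from Lemma 3.4(2).

For the converse, fix $\chi$. Identify tuples with their codes, so that $\pi$ is the identity. Let $\gamma_{n,j}(v)$ be obtained from $\gamma_n^\chi$ by deleting the first $j$ pairs of quantifiers and reading the free variables off the sequence $v$. The map $(n,j)\mapsto\ulcorner\gamma_{n,j}\urcorner$ is primitive recursive.

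In $(M,\mathrm{Sat})$, define $z_j=\sigma(\bar x,e,s,j)$ by recursion on $j<e$. It is the least $z$ such that
$$\mathrm{Sat}\big(\ulcorner\gamma_{e,j+1}\urcorner,\langle\bar x,(s)_0,z_0,\dots,(s)_{j-1},z_{j-1},(s)_j,z\rangle\big),$$
or $0$ if there is none. For standard $n$, the formula $\gamma_n^\chi(\bar b)$ implies $\mathrm{Win}_\chi(\bar b,n)$. So if $\Psi_\chi(\bar b)$ holds in a model of $\mathrm{Th}(M,\bar b)$, overspill gives $\mathrm{Win}_\chi(\bar b,e)$ for some nonstandard $e$. Now apply Lemma 3.5. ∎

In a countable model the enumerations always exist, with $J=\omega$, and we recover the classical characterisation by satisfaction classes.

**Question 3.9.** Can the satisfaction class in Theorem 3.8 be replaced by recursive saturation?

## 4. Germs

**Definition 4.1.** Nonstandard models $M_1,M_2$ of $\mathrm{PA}^*$ *have the same germ* if $[0,c_1]\cong[0,c_2]$ for some nonstandard $c_1\in M_1$ and $c_2\in M_2$. Only the arithmetic structure of the segments is considered.

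This is an equivalence relation, and models with the same germ have the same standard system.

### 4.1. Uniqueness

We carry out a back-and-forth construction along a short cut. The difficulty is that no induction is available for statements which involve both models. We get around this by letting the models exchange only codes of types, which are small enough to lie in their common part.

**Proposition 4.2.** *Let $M_1,M_2$ be resplendent models of $\mathrm{PA}^*$ with the same germ, and let $\mathscr L$ be contained in both their languages. If $M_1{\restriction}\mathscr L\equiv M_2{\restriction}\mathscr L$, then $M_1{\restriction}\mathscr L\cong M_2{\restriction}\mathscr L$.*

*Proof.* Replacing functions by their graphs, assume that $\mathscr L$ is relational. Identify the two isomorphic segments. Choose a nonstandard cut $I$ inside them which is closed under the primitive recursive functions. These functions have the same values on $I$ in both models. We use the following repeatedly.

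> $(*)$ A function which is definable in an expansion of $M_1$ or $M_2$ satisfying $\mathrm{PA}^*$, and whose domain and range are bounded in $I$, has a code in $I$. It is then coded in both models.

**Step 1: types.** For a coded sequence $s$ in $M_i$, let $\Delta_i(s)$ code its atomic $\mathscr L$-diagram, as a set of atomic formulas in the positions of $s$. Consider the equations
$$t_i(0,s)=\langle\Delta_i(s),\emptyset\rangle,\qquad t_i(r+1,s)=\big\langle\Delta_i(s),\{t_i(r,s^\frown x):x\in M_i\}\big\rangle,$$
with finite sets identified with their codes. For each standard $n$ they define $t_i(r,s)$ by a first-order formula when $r+\mathrm{lh}(s)\le n$. There is an increasing primitive recursive function $b$ with $t_i(r,s)<b(r+\mathrm{lh}(s))$ in these cases. For standard $r$, the number $t_i(r,\emptyset)$ depends only on the theory of $M_i{\restriction}\mathscr L$.

By resplendence there is a function $t_i$ on $M_i$ which satisfies all these standard instances, with $(M_i,t_i)\models\mathrm{PA}^*$. By overspill there is a nonstandard $d\in I$ such that, in both models, the equations and the bound hold for all values $t_i(r,s)$ with $r+\mathrm{lh}(s)\le d$.

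By $(*)$, the two sequences $\langle t_i(r,\emptyset):r\le d\rangle$ are coded in $I$. They agree at all standard places. After decreasing $d$ we may therefore assume
$$t_1(d,\emptyset)=t_2(d,\emptyset).$$

**Step 2: enumerations with a common domain.** By Lemma 3.4(2), choose an enumeration $f_0:J_0\to M_1$ below $d$ such that $(M_1,J_0,f_0)$ has the greatest element property up to some nonstandard $c\le d$. Then choose an enumeration $f_2:J\to M_2$ below $\lfloor c/2\rfloor$. The segment $J$ has no greatest element, because the range of a coded sequence is bounded.

Define $f_1:J\to M_1$ by
$$f_1(m)=\begin{cases}f_0(f_2(m))&\text{if }f_2(m)\in J_0,\\0&\text{otherwise.}\end{cases}$$
This map is onto, since $J_0\subseteq I\subseteq M_2$. We check that it is an enumeration. Let $j\in J$. By $(*)$, the sequence $\langle\min(f_2(m),d):m\le j\rangle$ is coded in $M_1$. So $f_1{\restriction}[0,j]$ is definable in $(M_1,J_0,f_0)$. Hence there is a greatest $m\le j$ for which $f_1{\restriction}[0,m]$ is coded in $M_1$. A code can always be extended by one term, so $m=j$.

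**Step 3: partial plays.** Fix $j\in J$ and put $l=2j\le d$. Say that the even positions *belong to* $M_1$ and the odd positions to $M_2$.

Let $p=\langle p_0,\dots,p_k\rangle$ be a coded sequence with $k\le l$ and all terms below $b(d)$. In $(M_i,t_i)$, define a sequence $s_i(p)$ of length $k$ by recursion. If its first $m$ terms form the sequence $s$, the next term is

- $f_i(\lfloor m/2\rfloor)$, if position $m$ belongs to $M_i$;
- otherwise the least $x$ with $t_i(d-m-1,s^\frown x)=p_{m+1}$, or $0$ if there is none.

This is legitimate because $f_i{\restriction}[0,j]$ is coded in $M_i$. When $k<l$ and position $k$ belongs to $M_i$, put
$$F_i(p)=t_i\big(d-k-1,\ s_i(p)^\frown f_i(\lfloor k/2\rfloor)\big).$$

By $(*)$, both $F_1$ and $F_2$ are coded in $I$. So we may define, inside $M_1$, a sequence $p=\langle p_0,\dots,p_l\rangle$ by
$$p_0=t_1(d,\emptyset),\qquad p_{k+1}=F_i(\langle p_0,\dots,p_k\rangle)\quad\text{if position }k\text{ belongs to }M_i.$$
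Its code lies in $I$. Put $s_i=s_i(p)$. We claim that
$$t_1(d-k,s_1{\restriction}k)=p_k=t_2(d-k,s_2{\restriction}k)\qquad\text{for all }k\le l.\tag{1}$$

As functions of $k$, all three expressions are coded in $I$, by $(*)$. We may therefore use induction. The case $k=0$ is Step 1. Suppose that (1) holds for some $k<l$, and that position $k$ belongs to $M_i$. The equation for $M_i$ at $k+1$ holds by the definition of $F_i$. So $p_{k+1}$ is a member of the second component of $p_k$. By (1) for the other model, an element $x$ as in the second clause of the recursion exists there. This gives the other equation at $k+1$, and proves the claim.

Taking first components in (1) at $k=l$, we get $\Delta_1(s_1)=\Delta_2(s_2)$.

**Step 4: the isomorphism.** If $j$ is increased, the functions $F_i$ are extended. By induction, so is $p$, and hence so are $s_1$ and $s_2$. Consider all pairs $((s_1)_k,(s_2)_k)$ which arise as $j$ runs through $J$. Any finitely many of them arise from a single $j$, so they preserve atomic $\mathscr L$-formulas, including equality, in both directions. Every value of $f_1$ occurs as a first coordinate, and every value of $f_2$ as a second. The pairs therefore form an isomorphism. ∎

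**Theorem 4.3.** *Let $M_1\equiv M_2$ be resplendent, and let $N_i$ be a model of PA interpreted in $M_i$. If $N_1$ and $N_2$ have the same germ, then $M_1\cong M_2$.*

*Proof.* Add to the language of $M_i$ new arithmetic symbols, a symbol $h$ and a constant $d$. Consider the recursive theory which says that $\mathrm{PA}^*$ holds for the new arithmetic, that $d>n$ for each $n\in\omega$, and that $h$ maps the new segment $[0,d]$ isomorphically onto an initial segment of $N_i$.

Each finite part of this theory holds in an expansion of a countable elementary submodel of $M_i$ containing the parameters of the interpretation: make the new arithmetic standard, and take $d$ large. By Theorem 3.6, the theory holds in a resplendent expansion $M_i^*$ of $M_i$. The models $M_1^*$ and $M_2^*$ have the same germ, so Proposition 4.2 applies. ∎

**Corollary 4.4.**

1. *If $M\equiv N$ are resplendent models of PA and $N$ is an end extension of $M$, then $M\cong N$.*
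2. *Elementarily equivalent resplendent models of ZF are isomorphic iff their natural numbers have the same germ.*
3. *Resplendent models of PA with the same germ have isomorphic additive reducts, whatever their theories.*

*Proof.* The first two statements follow from Theorem 4.3. For the third, use Proposition 4.2 and the completeness of Presburger arithmetic. ∎

### 4.2. Existence

**Theorem 4.5.** *Let $N\models\mathrm{PA}$ be nonstandard and let $T$ be a completion of PA. There is a resplendent model of $T$ with the same germ as $N$ iff $T\in\mathrm{SSy}(N)$ and $[0,c]$ is resplendent for some nonstandard $c\in N$. The model is then unique up to isomorphism.*

*Proof.* Uniqueness is Proposition 4.2. The conditions are necessary by Lemma 1.4, and because a recursively saturated model of PA codes its own theory.

Suppose that they hold, and put $A=[0,c]$. By overspill there is $a\in A$ such that, for $n\in\omega$, the $n$th prime divides $a$ iff $n\in T$. Add to the language of $(A,a)$ a second set of arithmetic symbols and a constant $d$. Consider the recursive theory with the following axioms.

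- For each arithmetic sentence $\varphi$: if the $\ulcorner\varphi\urcorner$th prime divides $a$, then $\varphi$ holds of the new symbols.
- $d>n$, for each $n\in\omega$.
- The old segment $[0,d]$ is an initial segment of the new order, and the two arithmetic structures agree on it.

This theory is consistent with $\mathrm{Th}(A,a)$. To satisfy a finite part, take a countable $A_0\prec A$ containing $a$, and a large standard $d$. Then transfer a countable model of $T$ to $A_0$ along a bijection which fixes $0,\dots,d$.

Since $A$ interprets arithmetic, Theorem 3.6 gives a resplendent expansion of $A$ satisfying the theory. Its reduct to the new arithmetic symbols is a resplendent model of $T$ with the same germ as $N$. ∎

Theorem C follows from Proposition 4.2, Theorem 4.5 and Lemma 1.4. We end with a possible converse to Corollary 4.4(3).

**Question 4.6.** Do resplendent models of PA with isomorphic additive reducts have the same germ?

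## Bibliography

[Bov08] A. Bovykin. Resplendent models and $\Sigma^1_1$-definability with an oracle. *Arch. Math. Logic* 47:607–623, 2008.

[BS76] J. Barwise and J. Schlipf. An introduction to recursively saturated and resplendent models. *J. Symbolic Logic* 41:531–536, 1976.

[Eng04] F. Engström. *Expansions, omitting types, and standard systems*. PhD thesis, Chalmers University of Technology and Göteborg University, 2004. arXiv:math/0410523.

[GS98] M. J. Groszek and T. A. Slaman. A basis theorem for perfect sets. *Bull. Symbolic Logic* 4:204–209, 1998.

[JS72] C. G. Jockusch and R. I. Soare. $\Pi^0_1$ classes and degrees of theories. *Trans. Amer. Math. Soc.* 173:33–56, 1972.

[Kay91] R. Kaye. *Models of Peano Arithmetic*. Oxford University Press, 1991.

[KN82] J. Knight and M. Nadel. Expansions of models and Turing degrees. *J. Symbolic Logic* 47:587–604, 1982.

[Kos11] R. Kossak. What is … a resplendent structure? *Notices Amer. Math. Soc.* 58:812–814, 2011.

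[KS06] R. Kossak and J. H. Schmerl. *The Structure of Models of Peano Arithmetic*. Oxford University Press, 2006.

[MP70] D. A. Martin and M. B. Pour-El. Axiomatizable theories with few axiomatizable extensions. *J. Symbolic Logic* 35:205–209, 1970.

[Res77] J.-P. Ressayre. Models with compactness properties relative to an admissible language. *Ann. Math. Logic* 11:31–55, 1977.

[She11] S. Shelah. On spectrum of $\kappa$-resplendent models. arXiv:1105.3774.

[Sve65] L. Svenonius. On the denumerable models of theories with extra predicates. In *The Theory of Models*, pages 376–389. North-Holland, 1965.

[Wil75] G. Wilmers. *Some problems in set theory: non-standard models and their applications to model theory*. PhD thesis, University of Oxford, 1975.
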